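# A game-theoretic Monroe theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the Wiener measure emerges in continuous-time trading even when the price may jump. Let $A$ be a measurable set of Brownian paths. With lower probability at least the Wiener measure of $A$, a positive càdlàg price path is a time change of a path in $A$ plus a remainder of arbitrarily small 2-variation. The remainder cannot be dropped. The theorem gives exact superhedging prices and answers questions of Vovk and Łochowski about the roughness of typical price paths.

## 1. Introduction

In game-theoretic probability [15] an event is unlikely if a trader can greatly multiply his capital whenever it happens. From this definition Vovk derived the Wiener measure, first in a game with two securities [18] and then, up to a time change, for one security with a continuous price [20]. The second result is a probability-free Dubins–Schwarz theorem, and it has been applied to robust pricing [1].

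In measure-theoretic probability the reduction to Brownian motion survives jumps, by Monroe's theorem [12] and its version for positive supermartingales [6]. To our knowledge there has been no game-theoretic counterpart, and properties of paths with jumps have been proved one at a time [9, 11, 19, 21]. In particular, the following questions were left open.

- Do typical positive càdlàg paths have finite variation with respect to Taylor's function, which is of order $u^2/\ln\ln(1/u)$? This is asked in [19], Section 3. The result proved there covers functions $\phi$ with $\sum_j4^j\phi(2^{-j})<\infty$.
- Is their truncated variation at level $c$ of order at most $1/c$? Łochowski proved this with lower limits of strategies allowed, as in [13], and asked about Vovk's original definition ([9], Section 3.1).

This paper proves a game-theoretic Monroe theorem under the original definition and deduces positive answers to both questions. Martingale duality for Borel claims on càdlàg paths [5] does not apply, since it needs a class of hedges closed under lower limits. Proposition 1 below shows that the difference matters.

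Throughout, "positive" and "increasing" are non-strict.

## 2. Upper and lower probability

We use the game of [19], with the horizon and the initial price normalized to 1. Sceptic commits to a trading strategy, and Reality then picks a price path from the set $\Omega$ of càdlàg functions $\omega:[0,1]\to[0,\infty)$ with $\omega(0)=1$. Let $\mathcal F_t$ be the universal completion of $\sigma(\omega(s),\,s\le t)$. Hitting times of closed sets are then stopping times.

A *simple capital process* has the form
$$\mathcal K_t(\omega)=c+\sum_{n\ge1}H_n(\omega)\bigl(\omega(\tau_{n+1}\wedge t)-\omega(\tau_n\wedge t)\bigr).$$
Here $\tau_1\le\tau_2\le\cdots$ are stopping times, only finitely many of which are finite for each $\omega$, and each stake $H_n$ is bounded and $\mathcal F_{\tau_n}$-measurable. A *positive capital process* $S$ is a countable sum of positive simple capital processes, its *accounts*, with $S_0<\infty$. For $E\subseteq\Omega$ put
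$$\overline{\mathbb P}(E):=\inf\{S_0\mid S_1\ge\mathbb I_E\text{ on }\Omega\},\qquad \underline{\mathbb P}(E):=1-\overline{\mathbb P}(E^c),$$
the infimum being over positive capital processes. A property holds for *typical* $\omega$ if its lower probability is 1.

By a *path* we mean a real function $x$ on a totally ordered set; finite sequences are included. Put
$$v_\phi(x):=\sup_{t_0\le\dots\le t_n}\sum_{i=1}^n\phi\bigl(|x(t_i)-x(t_{i-1})|\bigr),\qquad \|x\|:=\sup|x|+v_2(x)^{1/2},$$
where $v_p$ corresponds to $\phi(u)=u^p$. A *subpath* of $x$ is a path $x\circ f$ with $f$ increasing, possibly discontinuous. We write $x\preceq_\epsilon x'$ if $\|x-x'\circ f\|\le\epsilon$ for some increasing $f$.

Three elementary facts will be used freely. Passing to a subpath does not increase $v_\phi$ or the norm. Linear interpolation does not change the norm. A path made of $n$ constant pieces, each at most $\eta$ in absolute value, has norm at most $3\eta\sqrt n$.

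## 3. Emergence of the Wiener measure with jumps

Let $\mathcal C$ be the set of continuous $b:[0,\infty)\to[0,\infty)$ that start at 1, first reach 0 at a finite time $T(b)$, and then stay there. It carries the locally uniform topology. Let $W$ be the law on $\mathcal C$ of Brownian motion started at 1 and absorbed at 0.

**Theorem 1.** *For every $W$-measurable $A\subseteq\mathcal C$ and every $\epsilon>0$,*
$$\underline{\mathbb P}\{\omega\mid\omega\preceq_\epsilon b\text{ for some }b\in A\}\ge W(A).$$

Brownian paths have infinite 2-variation, so the remainder $\omega-b\circ f$ is both small and more regular than $b$.

Put $\ln^*u:=1\vee|\ln u|$. *Taylor's function* is $\psi(u):=u^2/(2\ln^*\ln^*u)$, with $\psi(0):=0$. The *truncated variation* $\mathrm{TV}^c$ is $v_\phi$ for $\phi(u)=(u-c)^+$. For Brownian motion $B$ on $[0,t]$ the following hold almost surely.

- The supremum of $\sum\psi(|\Delta B|)$ over partitions of mesh at most $\rho$ tends to $t$ as $\rho\to0$. In particular, $v_\psi(B)<\infty$ ([17], Theorem 1).
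- $c\,\mathrm{TV}^c(B)\to t$ as $c\to0$ ([10], Theorem 1).

**Corollary 1.** *For typical $\omega$, $v_\psi(\omega)<\infty$ and $\sup_{c>0}c\,\mathrm{TV}^c(\omega)<\infty$.*

*Proof.* Both properties hold for $W$-almost all $b$ and pass to subpaths. They also survive the addition of a path $r$ with $v_2(r)<\infty$. Indeed, $\psi$ is increasing, $\psi(u+u')\le C(\psi(u)+u'^2)$ for an absolute constant $C$, and $\mathrm{TV}^{2c}(x+r)\le\mathrm{TV}^c(x)+v_2(r)/c$. Now apply Theorem 1. ∎

**Remark.** In [9, 19] the initial price is arbitrary, and Corollary 1 covers that case too. On $\{\omega(0)\ge1/j\}$ apply it to $\omega/\omega(0)$. On $\{\omega(0)=0\}$, buying at time 0 and selling once the price is at least $1/j$ costs nothing, so the nonconstant paths in this set have upper probability 0.

Theorem 1 fails for $\epsilon=0$, as Section 9 will show:

**Proposition 1.** *There is a set $A\subseteq\mathcal C$ with $W(A)=1$ such that*
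$$\underline{\mathbb P}\{\omega\mid\omega\text{ is a subpath of some }b\in A\}=0.$$

## 4. A version for upper expectation

The *upper expectation* of $F:\Omega\to[0,\infty]$ is
$$\overline{\mathbb E}(F):=\inf\{S_0\mid S_1\ge F\text{ on }\Omega\},$$
again over positive capital processes. It is monotone and countably subadditive.

**Theorem 2.** *Let $\Phi:\mathcal C\to[0,1]$ be $W$-measurable and let $\epsilon>0$. Put $\Phi_\epsilon(\omega):=\inf\{\Phi(b)\mid\omega\preceq_\epsilon b\}$, with $\inf\emptyset:=1$. Then*
$$\overline{\mathbb E}(\Phi_\epsilon)\le\int\Phi\,dW.$$

Theorem 1 is the case $\Phi=\mathbb I_{A^c}$. Theorem 2 is proved in Sections 6–8.

## 5. Coherence and exact prices

For $b\in\mathcal C$ define $\tilde b\in\Omega$ by $\tilde b(t):=b(t/(1-t))$ for $t<1$ and $\tilde b(1):=0$. The next lemma is the coherence argument of [18], Proposition 1.

**Lemma 1.** *If $F:\Omega\to[0,1]$ and $b\mapsto F(\tilde b)$ is $W$-measurable, then $\overline{\mathbb E}(F)\ge\int F(\tilde b)\,W(db)$.*

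*Proof.* Under $W$, $\tilde b$ is a continuous local martingale on $[0,1]$. Each account is therefore a positive local martingale, and so a supermartingale. Summing over the accounts gives $\int S_1(\tilde b)\,W(db)\le S_0$. ∎

Call $F$ *hereditary* if for every $\eta>0$ there is $\epsilon>0$ such that $F(\omega)\le F(\omega')+\eta$ whenever $\omega\preceq_\epsilon\omega'$. Jumps add nothing to the price of such a claim.

**Corollary 2.** *If $F$ in Lemma 1 is hereditary, then $\overline{\mathbb E}(F)=\int F(\tilde b)\,W(db)$.*

*Proof.* For $\Phi(b):=F(\tilde b)$ we have $F\le\Phi_\epsilon+\eta$. Apply Theorem 2 and Lemma 1. ∎

For example, let $\psi_\eta(u):=\psi(u)\mathbb I_{\{u\le\eta\}}$ and $w(x):=\lim_{\eta\to0}v_{\psi_\eta}(x)$. This is Taylor's exact variation with the jumps left out.

**Corollary 3.** *For every $t>0$,*
$$\overline{\mathbb P}\{w(\omega)\ge t\}=\sqrt{2/\pi}\int_0^{1/\sqrt t}e^{-z^2/2}\,dz.$$

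*Proof.* We first check that $w(x+r)\le w(x)$ when $v_2(r)<\infty$. Fix $\gamma\in(0,1)$ and consider increments with $|\Delta(x+r)|\le\eta$, where $\eta$ is small. Those with $|\Delta r|\le\gamma|\Delta(x+r)|$ satisfy $\psi(|\Delta(x+r)|)\le(1-\gamma)^{-3}\psi_{2\eta}(|\Delta x|)$. The others contribute at most $\gamma^{-2}v_2(r)/\ln\ln(1/\eta)$ in total. Let $\eta\to0$ and then $\gamma\to0$. It follows that $\mathbb I_{\{w\ge t\}}$ is hereditary.

By Taylor's theorem, Brownian motion on $[0,s]$ has $w=s$ almost surely. Indeed, partitions of small mesh have small increments, and in any partition the intervals longer than $\rho$ contribute at most $s\psi(\eta)/\rho$ to the sum defining $v_{\psi_\eta}$. By monotonicity this holds for all $s$ simultaneously, so $w(\tilde b)=T(b)$ almost surely. It remains to use Corollary 2 and the reflection principle. ∎

## 6. Hedging at finitely many times

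Fix $L>1$ and put $\Omega_L:=\{\omega\mid\omega(t)<L\text{ for all }t\}$. From now on $C$ denotes constants depending only on $L$, and $\mathbb E$ is ordinary expectation.

We consider random sequences $X=(X_0,\dots,X_n)$ of any finite length, adapted to a filtration $\mathcal G_i=\sigma(Z_1,\dots,Z_i)$ generated by random vectors. Write $\Delta X_i:=X_i-X_{i-1}$. For $a\in(0,1]$, let $\mathcal X(a)$ be the class of such sequences with
$$X_0=1,\qquad -a\le X_i\le L+a,\qquad \mathbb E\sum_i\bigl(\mathbb E(\Delta X_i\mid\mathcal G_{i-1})\bigr)^+\le a.$$
For $X\in\mathcal X(1)$ and stopping times $\rho_0\le\rho_1\le\dots\le n$,
$$\mathbb E\sum_i\bigl|\mathbb E(\Delta X_i\mid\mathcal G_{i-1})\bigr|\le4,\qquad \mathbb E\sum_k(X_{\rho_k}-X_{\rho_{k-1}})^2\le C.\tag{1}$$
The first bound follows from $\mathbb EX_n\ge-1$. The second follows from the first and the identity $(x'-x)^2=x'^2-x^2-2x(x'-x)$.

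The next lemma is the usual backward induction by concave envelopes (cf. [2]). The small drift allowed in $\mathcal X(a)$ keeps the stakes bounded.

**Lemma 2.** *Let $0=\tau_0\le\dots\le\tau_n\le1$ be stopping times on $\Omega$ and let $g:[0,L]^{n+1}\to[0,1]$ be Borel. Suppose $\mathbb Eg(X)\le\alpha$ for all $[0,L]$-valued $(X_0,\dots,X_n)\in\mathcal X(a)$. Then some positive simple capital process has $\mathcal K_0\le\alpha$ and $\mathcal K_1\ge g(\omega(\tau_0),\dots,\omega(\tau_n))$ on $\Omega_L$.*

*Proof.* Put $g_n:=g$. For $i=n-1,\dots,0$, $x=(x_0,\dots,x_i)$ and $z\ge0$, put
$$\hat g_i(x;z):=\sup_\nu\int g_{i+1}(x,z')\,\nu(dz'),\qquad g_i(x):=\hat g_i(x;x_i+a/n),$$
where $\nu$ ranges over finitely supported probability measures on $[0,L]$ with mean at most $z$. These functions are upper semianalytic, hence universally measurable ([3], Lemma 7.30 and Proposition 7.47).

As a function of $z$, $\hat g_i$ is increasing, concave and $[0,1]$-valued. Its right derivative $H_i(x)$ at $x_i+a/n$ therefore lies in $[0,n/a]$, and
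$$g_i(x)+H_i(x)(z-x_i)\ge\hat g_i(x;z)\qquad(z\ge0).$$
The right-hand side is positive, and it is at least $g_{i+1}(x,z)$ for $z\le L$.

Sceptic starts with $g_0(1)$, stakes $H_i$ at time $\tau_i$, and stops at $\tau_n$ or when the price enters $[L,\infty)$. By the last inequality his capital stays positive and ends at or above $g$ on $\Omega_L$. Choosing nearly optimal measures $\nu$ at the nodes of a finite tree gives $X\in\mathcal X(a)$ with $\mathbb Eg(X)$ arbitrarily close to $g_0(1)$. Hence $g_0(1)\le\alpha$. ∎

The *$\delta$-skeleton* of a càdlàg function or finite sequence $x$ is the finite sequence of its values at the times $\rho_0:=0$ and $\rho_{k+1}:=\min\{t>\rho_k\mid|x(t)-x(\rho_k)|\ge\delta\}$. Trading at such times goes back to [16].

**Lemma 3.** *Let $g(x)\in[0,1]$ be a Borel function of finitely many skeletons of $x$. If $\mathbb Eg(X)\le\alpha$ for all $X\in\mathcal X(a)$, then $\overline{\mathbb E}(g\,\mathbb I_{\Omega_L})\le\alpha$.*

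*Proof.* Let $\tau_1,\tau_2,\dots$ list the nonzero times of these skeletons of $\omega$ in order, followed by $1,1,\dots$. For $x\in[0,L]^{n+1}$ put $g'(x):=1$ if its skeletons have at least $n$ steps in total, and $g'(x):=g(x)$ otherwise.

The sample $(\omega(\tau_0),\dots,\omega(\tau_n))$ either has the same skeletons as $\omega$ or has at least $n$ skeleton steps. So $g'$ of the sample is at least $g(\omega)$. By (1), a $\delta$-skeleton of $X$ has at most $C/\delta^2$ steps on average, and hence $\mathbb Eg'(X)\le\alpha+O(1/n)$ uniformly in $X$. Apply Lemma 2 and let $n\to\infty$. ∎

Call a $[0,1]$-valued function $G$ of finite sequences *regular* if, for some constant $\Lambda>0$,
$$G(x\circ f)\le G(x)\ \text{ for increasing }f,\qquad |G(x)-G(x')|\le\Lambda\|x-x'\|.\tag{2}$$
Extend $G$ to all paths by taking the supremum over finite subpaths. The extension still satisfies (2).

We will use Skorokhod's embedding in the following form ([7], Chapter 14). A centred random variable $\xi$ with bounded range has the law of Brownian motion at its exit time $\tau$ from an independent random interval contained in the convex hull of that range. Moreover, $\mathbb E\tau=\mathbb E\xi^2$ and $\mathbb E\tau^2\le4\mathbb E\xi^4$. The construction is measurable in the law of $\xi$, so it can be applied successively to conditional laws.

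**Lemma 4.** *For regular $G$, $\ \lim_{a\to0}\sup_{X\in\mathcal X(a)}\mathbb EG(X)\le\int G\,dW$.*

*Proof.* Put $D_i:=\sum_{l\le i}(\mathbb E(\Delta X_l\mid\mathcal G_{l-1}))^+$. Since $D$ is predictable, we may stop $X-D$ at the last index at which $D\le\sqrt a$. This gives a supermartingale $X'\ge-2\sqrt a$, and $\|X-X'\|\le2\sqrt a$ with probability at least $1-\sqrt a$.

Embed $X'$ in a Brownian motion $B$ started at 1: at each step run $B$ down to the conditional mean of the next value, and then apply Skorokhod's embedding. With $c:=3\sqrt a$, this makes $X'$ a subpath of $B$ stopped on reaching $-c$.

Let $B'(t):=B(t)+(t\wedge c)$, so that $\|B'-B\|\le2c$. If $B>0$ on $[0,c]$, then $B'$ first reaches 0 when $B$ first reaches $-c$. As $a\to0$, the probability of this condition tends to 1. By the Cameron–Martin formula, the law of $B'$ tends to that of $B$ in total variation. The claim now follows from (2). ∎

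## 7. Brownian smoothing of a skeleton

Fix a regular $G$. By Lemmas 3 and 4, Sceptic can hedge $G$ of any one skeleton on $\Omega_L$ at the Brownian price. To pass to the limit he must also pay for every change of resolution, and these costs must be summable. We therefore replace $G$ of a skeleton by a quantity that already allows for Brownian oscillations at finer scales.

For $m=1,2,\dots$ put
$$\lambda=\lambda_m:=2^{-100^m},\qquad h:=\lambda^8,\qquad\ell:=\lambda^{16},\qquad\theta:=\lambda^{24},\qquad\delta:=\lambda^{48}.$$
We add the subscript $m$ when needed.

Let $y=(y_0,\dots,y_N)$ be a finite sequence. Its $k$th step is *small* if $|\Delta y_k|\le\theta$, *medium* if $\theta<|\Delta y_k|\le\lambda$, and *large* otherwise. Let $u_k$ be the sum of the squares of the small steps among the first $k$. Let $q_m(y)$ be the sum of the squares of all medium steps.

Divide the indices into blocks $\kappa_j\le k<\kappa_{j+1}$, $j=1,\dots,J$. Here $\kappa_1:=0$, and $\kappa_{j+1}$ is the first $k>\kappa_j$ with
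$$|y_k-y_{\kappa_j}|>\lambda^2\quad\text{or}\quad u_k-u_{\kappa_j}>\lambda^4.$$
If there is no such $k$, then $J:=j$ and $\kappa_{J+1}:=N+1$. Put $c_j:=u_{\kappa_{j+1}-1}-u_{\kappa_j}\le\lambda^4$, and let $d_j$ be the multiple of $\ell$ in $[c_j+\ell,c_j+2\ell)$.

For $d=(d_1,\dots,d_J)$, order the set $I(d):=\{(j,s)\mid 1\le j\le J,\ 0\le s\le d_j\}$ lexicographically. Its *grid* consists of the points where $s$ is a multiple of $h$ or equals $d_j$. For a function $z$ on the grid put
$$\Psi_d(z):=\mathbb EG(\bar z+\beta).$$
Here $\bar z$ interpolates $z$ linearly within each block, and $\beta$ consists of independent Brownian bridges between neighbouring grid points of each block. By (2), $|\Psi_d(z)-\Psi_d(z')|\le\Lambda\|z-z'\|$.

Finally, let $k(j,s)$ be the last $k$ in block $j$ with $u_k-u_{\kappa_j}\le s$, and put
$$\Gamma_m(y):=\Psi_d(z),\qquad z(j,s):=y_{k(j,s)}.\tag{3}$$
This is a Borel function of $y$ with values in $[0,1]$.

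Two more definitions are needed. In both, stopping times after the last listed one are taken to be $\infty$.

- An *$m$-frame* of $X$ is a sequence $y_k=X_{\sigma_k}$, $k=0,\dots,N$, where $N$ is random, $0=\sigma_0<\dots<\sigma_N$ are stopping times, and $|X_i-y_k|\le2\delta_m$ for $\sigma_k\le i<\sigma_{k+1}$.
- An *$m$-refinement* of $X$ is an adapted sequence $X^+$, defined jointly with a copy of $X$, that has stopping times $0=\rho_0<\dots<\rho_n$ with $X^+_{\rho_i}=X_i$ and $|X^+_l-X_i|\le\lambda_m$ for $\rho_i\le l<\rho_{i+1}$.

**Lemma 5.** *For every $\eta>0$ there are $m_0$ and $\gamma>0$ with the following property. Let $m\ge m_0$, $a\le1/2$ and $X\in\mathcal X(a)$, and let $y$ be an $m$-frame of $X$ with $m\,\mathbb Eq_m(y)\le\gamma$. Then:*

*(a) $\mathbb E(G(X)-\Gamma_m(y))^+\le\eta$;*

*(b) $\mathbb E(\Gamma_m(y)-G(X^+))^+\le\eta$ for some $m$-refinement $X^+\in\mathcal X(a+\lambda_m)$ of $X$.*

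*Proof.* Take any sequence of such data with $m\to\infty$ and $m\,\mathbb Eq_m(y)\to0$. It suffices to show that both positive parts tend to 0 in probability, for suitable $X^+$. The symbols $O_P$ and $o_P$ refer to this sequence.

**Step 1: the small steps.** If $i=\sigma_k$ with $k\ge1$, give step $i$ of $X$ the type of step $k$ of $y$. Call all other steps of $X$ small. Let $\chi_i$ be the indicator that step $i$ is small. Small steps have $|\Delta X_i|\le2\theta$, and the others have $|\Delta X_i|\le2|\Delta y_k|$. By (1),
$$\mathbb E\sum_i(1-\chi_i)\le\frac C{\theta^2},\qquad\mathbb E\sum_i(1-\chi_i)|\Delta X_i|\le\frac C\theta,\qquad\mathbb E\sum_{i\text{ large}}|\Delta X_i|\le\frac C\lambda.\tag{4}$$

Let $\mu_i:=\mathbb E(\chi_i\Delta X_i\mid\mathcal G_{i-1})/\mathbb E(\chi_i\mid\mathcal G_{i-1})$, with $0/0:=0$. We may assume that
$$\mathbb E\sum_i\chi_i|\mu_i|\le C/\theta,\qquad\mathbb E\sum_i\chi_i\mu_i^2\le\theta^2.\tag{5}$$
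The first bound always holds, by (1) and (4).

To obtain the second, slow $X$ down by replacing each step with $\nu^2$ trials. At each trial the step, if still pending, is made with probability $1/\nu$ (with probability 1 at the last trial). Otherwise $X$ stays put. This preserves membership of $\mathcal X(a)$, the frame $y$ and the value $G(X)$, and a refinement of the slowed sequence is a refinement of $X$. At a trial other than the last, $|\mu|\le2\theta/(\nu-1)$, and $\mu=0$ if the step has already been made. Each step is pending for at most $\nu$ trials on average, and it is pending at the last trial with probability tending to 0. Hence $\mathbb E\sum\chi_i\mu_i^2\to0$ as $\nu\to\infty$.

Now put
$$\xi_i:=\chi_i(\Delta X_i-\mu_i),\qquad M_i:=\sum_{l\le i}\xi_l,\qquad R:=X-M.$$
Then $|\xi_i|\le4\theta$, $\mathbb E(\xi_i\mid\mathcal G_{i-1},\chi_i)=0$ and $\mathbb E\sum\xi_i^2\le C$.

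**Step 2: the embedding.** Put $i_j:=\sigma_{\kappa_j}$, and say that $i$ is in block $j$ if $i_j\le i<i_{j+1}$. The $i_j$ are stopping times, so (1) gives $\mathbb EJ\le C\lambda^{-4}$.

Let $p:=0$ for part (a) and $p:=3\ell$ for part (b). We generate a copy of $X$, with its filtration and frame, from independent standard Brownian motions $B^1,B^2,\dots$ and independent auxiliary randomness. When block $j$ starts, advance $B^j$ to time $p$. If $i-1$ is in block $j$, make step $i$ as follows.

1. Draw $\chi_i$ from its conditional law.
2. If $\chi_i=1$, obtain $\xi_i$ by embedding its conditional law in the unused part of $B^j$, and let $\Delta t_i$ be the time this takes. If $\chi_i=0$, draw $\Delta X_i$ directly and put $\Delta t_i:=0$.
3. Draw $Z_i$ from its conditional law given $Z_1,\dots,Z_{i-1},\chi_i,\Delta X_i$.

By the strong Markov property the copy has the right law. Let $t_i:=\sum_{l\le i}\Delta t_l$. For $i$ in block $j$ put $s_i:=p+t_i-t_{i_j}$ and $e_i:=R_i-R_{i_j}$. Then
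$$X_i=y_{\kappa_j}+B^j(s_i)-B^j(p)+e_i.\tag{6}$$

**Step 3: the frame determines the Brownian clock.** We claim that
$$\max_k\ \max_{\sigma_k\le i<\sigma_{k+1}}|t_i-u_k|=O_P(\theta).\tag{7}$$
The martingale $t_i-\sum_{l\le i}\xi_l^2$ has second moment at most $C\theta^2$, so its maximal modulus is $O_P(\theta)$. By (1), (5) and the Cauchy–Schwarz inequality, $\sum_l|\xi_l^2-\chi_l(\Delta X_l)^2|=O_P(\theta)$.

Put $Y_i:=\sum_{l\le i}\chi_l\Delta X_l$, and $D_l:=X_{l-1}-y_k$ for $\sigma_k<l\le\sigma_{k+1}$. Then $D$ is predictable, $|D_l|\le2\delta$, and $D_l=Y_{l-1}-Y_{\sigma_k}$. Expanding the squares gives
$$\sum_{k'}(Y_{\sigma_{k'+1}\wedge i}-Y_{\sigma_{k'}\wedge i})^2-\sum_{l\le i}\chi_l(\Delta X_l)^2=2\sum_{l\le i}D_l\xi_l+2\sum_{l\le i}D_l\chi_l\mu_l.$$
By Doob's inequality and (5), the right-hand side is $O_P(\delta)+O_P(\delta/\theta)=O_P(\theta)$ uniformly in $i$.

In the first sum on the left, each completed small step of $y$ contributes exactly its square. Every other completed step, and the unfinished one, contributes at most $4\delta^2$. By (4), this sum is within $O_P(\delta^2/\theta^2)$ of $u_k$. This proves (7).

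Since $\theta/\ell\to0$, the following all hold with probability tending to 1, and we work on this event. First, $J\le\lambda^{-5}$. Second, for $i$ in block $j$ with $\sigma_k\le i<\sigma_{k+1}$,
$$|s_i-p-(u_k-u_{\kappa_j})|\le\ell.\tag{8}$$
Third, by Gaussian tail bounds, for all $j\le\lambda^{-5}$ and $s,s'\in[0,2\lambda^4]$,
$$|B^j(s)|\le\lambda^{3/2},\qquad|B^j(s)-B^j(s')|\le\lambda^7\ \text{ if }|s-s'|\le6\ell.\tag{9}$$
All the times $s_i$ and $d_j$ lie in $[0,2\lambda^4]$.

**Step 4: $\|e\|=o_P(1)$.** By (6), (9) and the definition of the blocks, $\sup|e|\le3\lambda^{3/2}$.

Let $\zeta_i:=\chi_i\mu_i+\Delta X_i\mathbb I_{\{i\text{ medium}\}}$, so that $\Delta R_i=\zeta_i+\Delta X_i\mathbb I_{\{i\text{ large}\}}$. Let $U$ be the martingale with $U_0=0$ and increments $\zeta_i-\mathbb E(\zeta_i\mid\mathcal G_{i-1})$, and let $V:=R-U$. We have $\mathbb E(\zeta_i\mid\mathcal G_{i-1})=\mathbb E(\Delta X_i\mathbb I_{\{i\text{ not large}\}}\mid\mathcal G_{i-1})$. So (1), (4) and (5) give
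$$\mathbb Ev_1(V)\le C/\lambda,\qquad\mathbb Ev_1(U)\le C/\theta,\qquad\mathbb EU_n^2\le Q:=4\,\mathbb Eq_m(y)+\theta^2.$$

Note that $mQ\to0$. Put $Q':=\sqrt{Q/m}$; then $Q/Q'\to0$ and $mQ'\to0$. By Skorokhod's embedding, Markov's inequality and scaling, a copy of $U$ is, with probability tending to 1, a subpath of $\sqrt{Q'}B$, where $B$ is a Brownian motion on $[0,1]$.

The increments of $B$ smaller than $\theta^2$ contribute at most $\sqrt{Q'}\,\theta^2v_1(U)=O_P(\theta)$ to $v_2(U)$. By Taylor's theorem the other increments contribute at most
$$2Q'v_\psi(B)\max\bigl(\ln^*\ln^*\theta^2,\ \ln^*\ln^*(\sup B-\inf B)\bigr)=O_P(mQ').$$
(The same iterated logarithm occurs in the square variation of random walks [8].) Thus $v_2(U)=o_P(1)$.

Write $e=\tilde U+\tilde V$, where the tilde means subtracting the value at the start of the current block. An increasing sequence of indices enters and leaves each block at most once, so $v_2(\tilde U)\le5v_2(U)$ and $v_1(\tilde V)\le3v_1(V)$. Every increment of $e$ satisfies $|\Delta e|\le|\Delta\tilde U|+\min(|\Delta\tilde V|,6\lambda^{3/2})$. Therefore
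$$v_2(e)\le10v_2(U)+36\lambda^{3/2}v_1(V)=o_P(1).$$

**Step 5: concentration.** For deterministic $d=(d_j)$ and $o=(o_j)$, define $P_{d,o}(j,s):=o_j+B^j(s)$ on $I(d)$. Given its grid values, this path is their linear interpolation plus the bridges $\beta$.

The Cameron–Martin space of $\beta$ consists of the absolutely continuous $f$ that vanish on the grid and have $f'\in L^2$. Such an $f$ has $\sup|f|\le\sqrt h\,\|f'\|_{L^2}$. The square of its increment over any interval is at most $2h\int f'^2$ over that interval; if the interval contains grid points, split it at the first and the last of them. Hence $\|f\|\le3\sqrt h\,\|f'\|_{L^2}$.

A $c$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $\eta'$ with probability at most $2\exp(-\eta'^2/2c^2)$ ([4], Theorem 5.6). Apply this to $G$ on finite sets of times increasing to a dense set. We obtain
$$\operatorname{Prob}\bigl\{|G(P_{d,o})-\Psi_d(P_{d,o}|_{\rm grid})|>\eta'\bigr\}\le2\exp\Bigl(-\frac{\eta'^2}{18\Lambda^2\lambda^8}\Bigr).$$

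Consider all $(d,o)$ with at most $\lambda^{-5}$ blocks in which $d_j\in(0,1]$ and $o_j\in[-2,L+2]$ are multiples of $\ell$. There are at most $\exp(C\lambda^{-6})$ of them, so the largest of these deviations is $o_P(1)$. We may therefore take the random $d$ determined by $y$, and let $o_j$ be $y_{\kappa_j}$ rounded to a multiple of $\ell$. Call the resulting path $P$.

Let $(j,s)$ be a grid point, $k:=k(j,s)$ and $i:=\sigma_k$. Then $|u_k-u_{\kappa_j}-s|\le2\ell$, so (8) gives $|s_i-s|\le6\ell$. By (6) and (9), the function $z$ in (3) satisfies
$$|z(j,s)-P(j,s)-e_i|\le3\lambda^7.$$
There are at most $4\lambda^{-9}$ grid points, and $i$ is increasing in $(j,s)$. So $\|z-P|_{\rm grid}\|\le\|e\|+18\lambda^{5/2}$. We conclude that
$$G(P)-\Gamma_m(y)=o_P(1).\tag{10}$$

**Step 6: part (a).** Here $p=0$, and (8) gives $s_i\le c_j+\ell\le d_j$ throughout block $j$. Thus $i\mapsto P(j,s_i)$ is a subpath of $P$. By (6), its distance from $X$ is at most $\|e\|+3\ell\sqrt J$. Hence $G(X)\le G(P)+o_P(1)$, and (10) proves (a).

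**Step 7: part (b).** Here $p=3\ell$. Insert two kinds of pieces into $X$.

- Right after $X_{i_j}$, insert $X_{i_j}+B^j(s)$, $0\le s\le p$, stopped if $|B^j|$ reaches $\lambda$. Follow it by a jump back to $X_{i_j}$.
- Replace each small step $i$ by a jump to $X_{i-1}+\mu_i$, followed by the Brownian piece that produced $\xi_i$. This piece ends at $X_i$.

Call the resulting path $X^*$. By (8), $s_i>d_j$ at the last index $i$ of block $j$. So each $(j,s)\in I(d)$ corresponds, in increasing order, to a point of $X^*$. The value at that point is $y_{\kappa_j}+B^j(s)$ if $s\le p$. If $s_{i-1}<s\le s_i$, then by (6) it is
$$y_{\kappa_j}+B^j(s)-B^j(p)+e_i.$$
This subpath of $X^*$ differs from $P$ by a subpath of $e$ plus a path with $2J$ constant pieces, each at most $2\lambda^7$ in absolute value. Hence $G(P)\le G(X^*)+o_P(1)$.

To obtain $X^+$, observe each inserted piece at the times $l2^{-\nu}$, $0\le l\le4^\nu$, and at its end. Repeat values where a piece has ended or is absent, so that the length is deterministic. Let the filtration record these observations and the variables $\chi_i,Z_i$ as they are drawn. As $\nu\to\infty$, $G(X^+)$ increases to $G(X^*)$. Choose $\nu$ with $\mathbb E(G(X^*)-G(X^+))\le\lambda$.

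All inserted values are within $\lambda$ of the preceding $X_i$, so $X^+$ is an $m$-refinement. It remains to bound its drift. The Brownian pieces are bounded martingales. The first jump of step $i$ equals $\chi_i\mu_i+(1-\chi_i)\Delta X_i$, whose conditional mean is $\mathbb E(\Delta X_i\mid\mathcal G_{i-1})$. The jumps back have expected total size at most $\sqrt p\,\mathbb EJ\le C\lambda^4$, which is at most $\lambda$ for large $m$. Thus $X^+\in\mathcal X(a+\lambda)$, and (10) proves (b). ∎

## 8. Proof of Theorem 2

Fix $\eta\in(0,1)$. We make three reductions.

**1.** It suffices to prove, for every regular $G$, that
$$\overline{\mathbb E}(G)\le\int G\,dW+8\eta.\tag{11}$$
Indeed, by Lusin's theorem there is a compact $K\subseteq\mathcal C$ with $W(K)>1-\eta$ on which $\Phi$ is continuous and $T$ is bounded by some $t_0$. For a finite sequence $x$ put
$$G(x):=1\wedge\min_{b\in K,\,f}\bigl(\Phi(b)+\|x-b\circ f\|/\epsilon\bigr),\tag{12}$$
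where $f$ ranges over increasing maps into $[0,t_0]$. This $G$ is regular. Also $G\le\Phi$ on $K$, so $\int G\,dW\le\int\Phi\,dW+\eta$.

It remains to check that $\Phi_\epsilon(\omega)\le G(\omega)$ when $G(\omega)<1$. For a finite $D\subseteq[0,1]$, consider the pairs $(b,f)\in K\times[0,t_0]^{[0,1]}$ with $f$ increasing and
$$\Phi(b)+\|(\omega-b\circ f)|_D\|/\epsilon\le G(\omega).$$
They form a nonempty compact set in the product topology, and this set shrinks as $D$ grows. A pair common to all these sets has $\|\omega-b\circ f\|\le\epsilon$ and $\Phi(b)\le G(\omega)$.

**2.** We may replace $G$ by $G\,\mathbb I_{\Omega_L}$, where $L:=1/\eta$, at a cost of $\eta$. Sceptic buys $\eta$ units at time 0 and sells them when the price enters $[L,\infty)$.

**3.** We may replace $G$ by a series of positive claims, each depending on finitely many skeletons. As in [18], Section 8, the terms of the series will be hedged separately.

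By Lemma 4, choose $a\le1/4$ such that $\mathbb EG(X)\le\int G\,dW+\eta$ on $\mathcal X(2a)$. Let $\eta_k:=2^{-k}\eta$, and let $m_{0,k}$ and $\gamma_k$ be given by Lemma 5 for $\eta_k$.

Write $x^m$ for the $\delta_m$-skeleton of $x$. A medium step of $X^m$ ends with a step of $X$ that is at least half as large and has size in $(\theta_m/2,2\lambda_m]$. These ranges are disjoint for different $m$. By (1), there is a constant $C_0$ such that
$$\sum_m\mathbb Eq_m(X^m)\le4\,\mathbb E\sum_i(\Delta X_i)^2\le C_0\qquad(X\in\mathcal X(1)).\tag{13}$$

Choose finite sets of integers $\mathcal M_1,\mathcal M_2,\dots$, each lying strictly above the previous one, such that $m\ge m_{0,k}$ and $\lambda_m\le a$ for $m\in\mathcal M_k$, and
$$\sum_{m\in\mathcal M_k}\frac1m\ge\frac{C_0}{\gamma_k\eta_k}.\tag{14}$$
This is possible because the harmonic series diverges. Let $\bar G_k(x)$ and $\bar\Gamma_k(x)$ be the averages of $G(x^m)$ and $\Gamma_m(x^m)$ over $m\in\mathcal M_k$, with weights proportional to $1/m$.

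Each subpath of $\omega$ with $n$ terms is within $3\delta_m\sqrt n$ of a subpath of $\omega^m$. Hence $G(\omega^m)\to G(\omega)$, and so $\bar G_k\to G$ on $\Omega$. Consequently,
$$G\le\bar\Gamma_1+\sum_{k\ge1}(\bar\Gamma_{k+1}-\bar\Gamma_k)^++\sum_{k\ge1}(\bar G_k-\bar\Gamma_k)^+\quad\text{on }\Omega.\tag{15}$$

We now price the terms of (15). Fix $X\in\mathcal X(a)$, and call $m\in\mathcal M_k$ *good* if $m\,\mathbb Eq_m(X^m)\le\gamma_k$. By (13) and (14), the other elements of $\mathcal M_k$ have total weight at most $\eta_k$.

The skeleton $X^m$ is both an $m$-frame and a subpath of $X$. So Lemma 5(a) gives
$$\mathbb E\bigl(\bar G_k(X)-\bar\Gamma_k(X)\bigr)^+\le2\eta_k.$$
Lemma 5(b) and the choice of $a$ give
$$\mathbb E\bar\Gamma_1(X)\le\int G\,dW+\eta+2\eta_1.$$

Finally, let $m\in\mathcal M_k$ and $m'\in\mathcal M_{k+1}$ be good. Take the $m'$-refinement $X^+\in\mathcal X(2a)$ provided by Lemma 5(b). Since $\lambda_{m'}\le\delta_m$, the sequence $X^m$ is an $m$-frame of $X^+$, and Lemma 5(a) applies to this pair. Therefore
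$$\mathbb E\bigl(\Gamma_{m'}(X^{m'})-\Gamma_m(X^m)\bigr)^+\le\mathbb E\bigl(\Gamma_{m'}(X^{m'})-G(X^+)\bigr)^++\mathbb E\bigl(G(X^+)-\Gamma_m(X^m)\bigr)^+\le\eta_{k+1}+\eta_k.$$
Averaging over all pairs $(m,m')$ gives
$$\mathbb E\bigl(\bar\Gamma_{k+1}(X)-\bar\Gamma_k(X)\bigr)^+\le2(\eta_k+\eta_{k+1})=3\eta_k.$$

These three bounds hold for every $X\in\mathcal X(a)$. By Lemma 3 they also bound the upper expectations of the terms of (15) multiplied by $\mathbb I_{\Omega_L}$. Countable subadditivity yields $\overline{\mathbb E}(G\,\mathbb I_{\Omega_L})\le\int G\,dW+7\eta$. This proves (11), and with it Theorems 1 and 2. ∎

## 9. The role of the remainder

*Proof of Proposition 1.* Let $t_l:=1-2^{-l}$. A *zigzag* with heights $\epsilon_i\to0$ is the path equal to $1+\epsilon_i$ on $[t_{2i-1},t_{2i})$, $i\ge1$, and to 1 elsewhere. Let $E$ be the set of zigzags whose heights are powers of $1/2$, with $\epsilon_1\ge\epsilon_2\ge\cdots$ and $\sum\epsilon_i=\infty$. We show that $W$-almost no path has a subpath in $E$, while $\overline{\mathbb P}(E)=1$.

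Index the excursions of Brownian motion above level 1 by local time. With a suitable normalization, those of height at least $2^{-j}$ form a Poisson process $\Pi_j$ of rate $2^j$ ([14], Chapter XII). By Doob's inequality,
$$r_{j,n}:=\sup_{s\le n}|2^{-j}\Pi_j(s)-s|$$
has mean at most $2\sqrt n\,2^{-j/2}$. So almost surely $\sum_jr_{j,n}<\infty$ for all $n$.

Suppose that some $\omega\in E$ is a subpath of the absorbed Brownian path, and let $n$ bound the local time at absorption. Each peak of $\omega$ lies in its own excursion. Peaks of different heights use non-overlapping intervals of local time. Hence $\sum\epsilon_i\le n+\sum_j(2r_{j,n}+2^{-j})<\infty$, a contradiction.

Now let $S$ be a positive capital process with $S_0<c<1$. We construct $\omega\in E$ with $S_1(\omega)\le c$. Call $(t_{2i-2},t_{2i}]$ the $i$th *cycle*. The price may jump to 0 or arbitrarily high, so a positive account can neither borrow nor sell short. An account therefore grows by a factor of at most $1+\epsilon_i$ in cycle $i$. It is unchanged if it does not trade in that cycle.

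Reality plays in phases. Suppose a phase starts with total capital $s<c$. Choose $\eta\in(0,1)$ with $se^{2\eta}+e^2\eta<c$, and then $n$ such that the accounts after the first $n$ hold less than $\eta$ in total. Start with a height that is a power of $1/2$ smaller than $\eta$ and than all earlier heights. Halve it after every cycle in which one of the first $n$ accounts trades. End the phase as soon as its heights sum to at least 1.

The phase does end. Otherwise the heights would be summable, and so halved infinitely often. The resulting path would lie in $\Omega$, and one of the $n$ accounts would trade infinitely often on it.

During the phase the first $n$ accounts grow by a factor of at most $e^{2\eta}$, and the others by a factor of at most $e^2$. So the total capital is again below $c$ when the phase ends. Infinitely many phases produce some $\omega\in E$. On this path each account is continuous at time 1, and Fatou's lemma gives $S_1(\omega)\le c$. Thus $\overline{\mathbb P}(E)=1$. ∎

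The remainder disappears if Sceptic may use lower limits. Following [13, 9], let $\widetilde{\mathbb P}(E)$ be the infimum of the $c$ for which there are positive simple capital processes $\mathcal K^n$ with $\mathcal K^n_0\le c$ and $\liminf_n\mathcal K^n_1\ge\mathbb I_E$.

**Proposition 2.** *For every $W$-measurable $A\subseteq\mathcal C$,*
$$\widetilde{\mathbb P}\{\omega\mid\omega\text{ is not a subpath of any }b\in A\}\le1-W(A).$$

*Proof.* Take a compact $K\subseteq A$ on which $T$ is bounded, with $W(K)\ge W(A)-\eta$. Let $G_n$ be (12) with $\Phi=0$ and $\epsilon=1/n$. Let $x_n$ be the sample of $\omega$ at the multiples of $2^{-n}$. Lemmas 2 and 4, with $L=n+1$, give positive simple capital processes with $\mathcal K^n_0\le1-W(K)+\eta$ and $\mathcal K^n_1\ge G_n(x_n)$ on $\Omega_{n+1}$.

If $\liminf_n\mathcal K^n_1(\omega)<1$, then every finite dyadic sample of $\omega$ is at distance 0 from the subpaths of paths in $K$. The compactness argument after (12) gives $b\in K$ and an increasing $f$ with $\omega=b\circ f$ at all dyadic times. Replacing $f(t)$ by $f(t+)$ for $t<1$ gives equality everywhere. ∎

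In particular, the set $E$ of zigzags has $\widetilde{\mathbb P}(E)=0$ and $\overline{\mathbb P}(E)=1$. So the two notions of a typical càdlàg path differ, which answers another question raised in [9], Section 1.

## 10. Conclusion

Two problems remain open. The first is the best regularity of the remainder. Theorem 1 makes its 2-variation small, and Proposition 1 shows that it cannot vanish. We do not know whether 2 can be replaced by some $p<2$. The exponent 2 is essential to our treatment of the medium steps in Step 4 of Lemma 5.

The second concerns the time change. Our proof finds $b$ and $f$ by compactness, after the whole price path is known. It would be interesting to know whether, given $A$ and $\epsilon$, they can be built as the price path unfolds.

## References

1. M. Beiglböck, A. M. G. Cox, M. Huesmann, N. Perkowski, and D. J. Prömel. Pathwise superreplication via Vovk's outer measure. *Finance and Stochastics* 21, 2017.
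2. M. Beiglböck and M. Nutz. Martingale inequalities and deterministic counterparts. *Electronic Journal of Probability* 19, 2014.
3. D. P. Bertsekas and S. E. Shreve. *Stochastic Optimal Control: The Discrete Time Case*. Academic Press, 1978.
4. S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
5. P. Cheridito, M. Kiiski, D. J. Prömel, and H. M. Soner. Martingale optimal transport duality. *Mathematische Annalen* 379, 2021.
6. A. Gushchin and M. Urusov. Processes that can be embedded in a geometric Brownian motion. arXiv:1310.1172.
7. O. Kallenberg. *Foundations of Modern Probability*, second edition. Springer, 2002.
8. A. Lewko and M. Lewko. An exact asymptotic for the square variation of partial sum processes. arXiv:1106.0783.
9. R. M. Łochowski. Asymptotics of the truncated variation of model-free price paths and semimartingales with jumps. arXiv:1508.01269.
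10. R. M. Łochowski and P. Miłoś. On truncated variation, upward truncated variation and downward truncated variation for diffusions. *Stochastic Processes and their Applications* 123, 2013.
11. R. M. Łochowski, N. Perkowski, and D. J. Prömel. A superhedging approach to stochastic integration. *Stochastic Processes and their Applications* 128, 2018.
12. I. Monroe. Processes that can be embedded in Brownian motion. *Annals of Probability* 6, 1978.
13. N. Perkowski and D. J. Prömel. Pathwise stochastic integrals for model free finance. *Bernoulli* 22, 2016.
14. D. Revuz and M. Yor. *Continuous Martingales and Brownian Motion*, third edition. Springer, 1999.
15. G. Shafer and V. Vovk. *Game-Theoretic Foundations for Probability and Finance*. Wiley, 2019.
16. K. Takeuchi, M. Kumon, and A. Takemura. A new formulation of asset trading games in continuous time with essential forcing of variation exponent. *Bernoulli* 15, 2009.
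17. S. J. Taylor. Exact asymptotic estimates of Brownian path variation. *Duke Mathematical Journal* 39, 1972.
18. V. Vovk. Game-theoretic Brownian motion. arXiv:0801.1309.
19. V. Vovk. Rough paths in idealized financial markets. arXiv:1005.0279. Shorter version in *Lithuanian Mathematical Journal* 51, 2011.
20. V. Vovk. Continuous-time trading and the emergence of probability. *Finance and Stochastics* 16, 2012.
21. V. Vovk. Itô calculus without probability in idealized financial markets. *Lithuanian Mathematical Journal* 55, 2015.
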